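# How much correlation can be completely quantum?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pankowski and Synak-Radtke found separable two-qubit states whose zero-way quantum deficit equals their mutual information. We prove that this equality can hold for the full deficit, with unlimited two-way classical communication, and for states with arbitrarily large entanglement. We also determine how much correlation such states can carry. On $d\otimes d$ the maximum is $\frac13\ln d+O(1)$ for the one-way and two-way deficits, and $\ln d+O(\ln\ln d)$ for the zero-way deficit. The relative entropy of entanglement reaches the same values. Finally, we give an entangled two-qubit state with zero-way equality, and show that equality always fails for two copies of a correlated state.

## I. Introduction

The quantum deficit $\Delta$ is the information lost when two parties concentrate the information of a shared state into local form over a classical channel [1, 2]. It cannot exceed the mutual information $I_M$. If $\Delta=I_M$, communication gives no advantage over local operations, and the correlations may be called completely quantum.

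Pankowski and Synak-Radtke [3] proved this equality for the zero-way deficit $\Delta^\emptyset$, where both parties must measure before they communicate. Their examples are separable two-qubit states, and they gave numerical evidence for entangled ones. The restriction on communication is essential to their proved examples. These states are classical on Bob's side in the basis $|\pm\rangle$, so one bit from Bob reduces the deficit to zero.

Approximate versions of the equality are known in high dimension. Piani *et al.* [4] used random states to obtain $\Delta^\emptyset\ge 2\ln d-O(\ln\ln d)$ with $I_M-\Delta^\emptyset=O(1)$. Yada, Yoshioka and Sagawa [5] showed that communication gives only a subextensive advantage for several classes of many-body pure states. With unrestricted communication, the deficit is bounded below by the relative entropy of entanglement $E_R$ [2]. Rossetti *et al.* [6] proved the corresponding bound for separable measurements, and showed that the measured entropy is at least each marginal entropy. Exact equality requires it to be at least their sum. To our knowledge, exact equality has not previously been proved for an entangled state, even in the zero-way case.

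In this paper we construct highly entangled states with $\Delta=I_M$ exactly, and prove that their mutual information is optimal up to an additive constant. We solve the zero-way problem up to a term $O(\ln\ln d)$. The exact problem behaves differently from the approximate one. Of the largest possible mutual information $2\ln d$, asymptotically one half can be completely quantum in the zero-way sense, and one sixth in the two-way sense.

## II. Basic notions

Logarithms are natural, and $O(\cdot)$ hides absolute constants. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, $D$ for relative entropy, and $\phi(x)=x\ln x$.

*Mutual information.* For a state $\varrho$ with marginal entropies $S_A,S_B$, put
$$\sigma=\varrho_A\otimes\varrho_B,\qquad C=\varrho-\sigma .$$
Then $I_M=S_A+S_B-S(\varrho)=D(\varrho\|\sigma)$.

*Local information* is $I_{LO}=\ln N-S_A-S_B$, where $N$ is the total dimension.

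*CLOCC operations* are compositions of local unitaries and transmissions of subsystems through a completely dephasing channel, in either direction.

*A product measurement* $M$ is a resolution $\mathbb 1=\sum_t w_t|a_tb_t\rangle\langle a_tb_t|$ with unit vectors $a_t,b_t$ and weights $w_t>0$. Its observational entropy [6] is
$$S_M(\varrho)=-\sum_t w_t\,\phi\big(\langle a_tb_t|\varrho|a_tb_t\rangle\big).$$

*Relative entropy of entanglement* $E_R$ is the minimum of $D(\varrho\|\cdot)$ over separable states, so $E_R\le I_M$. Suppose a projector $\Pi$ has expectation at most $\mu$ in every product state. Data processing under the test $\{\Pi,\mathbb 1-\Pi\}$ gives
$$E_R(\varrho)\ge \operatorname{Tr}(\Pi\varrho)\ln(1/\mu)-\ln2. \tag{1}$$

## III. Three deficits and the main results

**Definition 1.** The quantum deficit is
$$\Delta=\inf\,[S(\varrho'_A)+S(\varrho'_B)]-S(\varrho),$$
where $\varrho'$ ranges over the states obtained from $\varrho$ by CLOCC.

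**Definition 2.** The one-way deficit $\Delta^\leftarrow$ is the minimum of $S(\varrho')-S(\varrho)$ when Bob dephases his system in an orthonormal basis. The zero-way deficit $\Delta^\emptyset$ is the same minimum when both parties do so.

These quantities satisfy $\Delta\le\Delta^\leftarrow\le\Delta^\emptyset\le I_M$. Let $X,Y$ be the outcomes of measurements in local bases. From the definition, $\Delta^\emptyset=I_M$ holds if and only if
$$I(X{:}Y)\le [H(X)-S_A]+[H(Y)-S_B] \tag{2}$$
for all local bases. Likewise, $\Delta^\leftarrow=I_M$ holds if and only if
$$\sum_b D\big(\langle b|\varrho|b\rangle\,\big\|\,\langle b|\sigma|b\rangle\big)\le H(Y)-S_B \tag{3}$$
for all bases $\{b\}$ of Bob. We call the left sides the *gain* and the right sides the *cost*.

**Theorem 1.**

(a) For all sufficiently large $d$ there is a state on $d\otimes d$ with
$$\Delta=I_M\ge E_R\ge\tfrac13\ln d-O(1).$$

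(b) Every state on $d\otimes d$ with $\Delta^\leftarrow=I_M$, and hence every state with $\Delta=I_M$, has $I_M\le\frac13\ln d+6$.

**Theorem 2.**

(a) For all sufficiently large $d$ there is a state on $d\otimes d$ with
$$\Delta^\emptyset=I_M\ge E_R\ge\ln d-8\ln\ln d-O(1).$$

(b) Every state on $d\otimes d$ with $\Delta^\emptyset=I_M$ has $I_M\le\ln d+9$.

## IV. States for which $\Delta=I_M$

In this section we prove Theorem 1(a).

### A. Defining the states

Fix an integer $k\ge5$ and put $m=(4000k)^2$. Each party holds $\mathbb C^k\otimes\mathbb C^m$. For unitaries $W_0,\dots,W_{k-1}$ acting jointly on the two copies of $\mathbb C^m$, define
$$K=\sum_{s=0}^{k-1}\sum_{i\ne j}|i,i+s\rangle\langle j,j+s|\otimes W_iW_j^\dagger ,$$
with addition modulo $k$. The operators $J_s=\sum_i|i,i+s\rangle\otimes W_i$ satisfy $J_s^\dagger J_{s'}=k\delta_{ss'}\mathbb 1$ and $\sum_sJ_sJ_s^\dagger=\mathbb 1+K$. Thus $\mathbb 1+K=k\Pi_0$ for a projector $\Pi_0$.

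Up to normalization, each $J_sJ_s^\dagger$ is a private state in the sense of [7]. Random private states were studied in [8]. We tilt the local spectra by setting
$$\alpha=\sum_{i=0}^{k-1}\Big(1+\frac ik\Big)|i\rangle\langle i|\otimes\mathbb 1,\qquad \Sigma=\alpha\otimes\alpha,\qquad G=\Sigma^{1/2}K\Sigma^{1/2},$$
and take
$$\varrho=\frac{\Sigma+G}{\operatorname{Tr}\Sigma}. \tag{4}$$
Every term of $G$ is off-diagonal in both copies of $\mathbb C^k$, so both partial traces of $G$ vanish. Hence $\varrho$ is a state, and $\sigma=\Sigma/\operatorname{Tr}\Sigma$.

### B. Sketch of the proof

Let $v_a$ be the standard deviation of $\alpha$ in a unit vector $a$. Measuring along $a\otimes b$ has an entropy cost of order $v_a^2+v_b^2$. We choose the $W_i$ so that the gain is smaller than this cost for each product vector separately, apart from a term that sums to zero over any measurement. The number of rounds of communication then plays no role.

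### C. Helpful facts

The first fact is a form of the monotonicity of observational entropy [6].

**Fact 1.** Suppose $S_M(\varrho)\ge S_A+S_B$ for every product measurement $M$. Then no separable channel that takes the maximally mixed state to a maximally mixed state can increase $I_{LO}$. In particular, $\Delta=I_M$.

*Proof.* Let the input and output dimensions be $N$ and $N'$. Measure the output in the eigenbases of its marginals, obtaining a distribution $r$. Pulled back to the input, each effect is a separable operator of trace $N/N'$. Decomposing the effects into product vectors gives a product measurement $M$. By convexity of $\phi$ and subadditivity,
$$S_M(\varrho)\le H(r)-\ln\frac{N'}N\le S(\varrho'_A)+S(\varrho'_B)-\ln\frac{N'}N .$$
This proves the first claim. CLOCC operations have product Kraus operators and preserve the total dimension and the maximally mixed state. ∎

The hypothesis survives enlarging the local spaces. Indeed, a product measurement compresses to a product measurement, and $\phi(tx)\le t\phi(x)$ for $0\le t\le1$. Thus pure and maximally mixed local ancillas are both covered.

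The second fact is an inequality of Carlson's type.

**Fact 2.** Let $b_u\ge0$, and suppose $(b_u^2)$ is a probability distribution on the integers with standard deviation $\delta$. Then $\sum_{u\ne v}b_ub_v\le20\delta$.

*Proof.* The case $\delta=0$ is trivial. Otherwise shift the indices so that $0$ is an integer nearest to the mean. Then $|u|$ is at most twice the distance from $u$ to the mean, so $\sum_u u^2b_u^2\le t^2$ with $t=2\delta$.

Put $B=\sum_{u\neq0}b_u$. Two applications of Cauchy–Schwarz give
$$B\le\frac{\pi t}{\sqrt3},\qquad B^2\le\sum_u(t^2+u^2)b_u^2\sum_{u\ne0}\frac1{t^2+u^2}\le2\pi t .$$
The sum in question is at most $2B+B^2\le10t$. ∎

**Fact 3.** The $W_i$ can be chosen so that, for all unit vectors $a$ of Alice and $b$ of Bob,
$$\|\langle a|G|a\rangle\|\le v_a/5,\qquad \|\langle b|G|b\rangle\|\le v_b/5. \tag{5}$$

*Proof.* Take independent Haar unitaries. For $i\ne j$, the matrix element of $W_iW_j^\dagger$ between two fixed unit vectors exceeds $5/\sqrt m$ in modulus with probability $(1-25/m)^{m^2-1}$. The unit sphere of $\mathbb C^m$ has a $\frac18$-net of size at most $17^{2m}$. Since $8\ln 17<23$,
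$$k^2\,17^{8m}e^{-25(m^2-1)/m}<1 .$$
Some choice of unitaries therefore obeys the bound $5/\sqrt m$ on all products of net vectors. Moving four unit vectors to the net changes a matrix element by at most $4/8$ of its supremum. Hence
$$|\langle x'y'|W_iW_j^\dagger|xy\rangle|\le\frac{10}{\sqrt m}=\frac1{400k}$$
for all unit $x,y,x',y'\in\mathbb C^m$ and all $i\ne j$.

For unit vectors $a,a',b$, let $a_i,a'_i,b_i$ be the norms of their components in $|i\rangle\otimes\mathbb C^m$. On each block $\Sigma^{1/2}$ is a scalar at most $2$, so
$$|\langle a'b|G|ab\rangle|\le\frac{1}{100k}\sum_{u\ne v}b_ub_v\sum_s a'_{u-s}a_{v-s}\le\frac1{100k}\sum_{u\ne v}b_ub_v .$$
The distribution $(b_u^2)$ has standard deviation $kv_b$, so Fact 2 gives the second bound in (5). The first follows in the same way. ∎

### D. Proving $\Delta=I_M$

Fix a unit product vector $|ab\rangle$ and write $\langle\cdot\rangle$ for expectations in it. Put $x=\langle\alpha_A\rangle$, $y=\langle\alpha_B\rangle$ and $c=\langle G\rangle$. Since $xy\ge1$ and $\ln(1+z)\le z$,
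$$\phi(xy+c)\le\phi(xy)+(1+\ln x+\ln y)\,c+c^2. \tag{6}$$
We bound the three terms in turn.

On $[1,2]$ we have $\phi''\ge\frac12$, so $\langle\phi(\alpha_A)\rangle\ge\phi(x)+v_a^2/4$, and similarly for Bob. The identity $\phi(xy)=y\phi(x)+x\phi(y)$ and its operator version give
$$\phi(xy)\le\langle\phi(\Sigma)\rangle-\tfrac14(v_a^2+v_b^2).$$

The logarithm is 1-Lipschitz on $[1,2]$, so the vector $(\ln x-\ln\alpha)a$ has norm at most $v_a$. By (5),
$$|c\ln x-\langle(\ln\alpha_A)G\rangle|\le v_av_b/5 .$$
The same holds for $c\ln y$ with $\alpha_B$.

Finally, (5) gives $c^2\le v_av_b/25$.

Because $\frac{11}{25}v_av_b\le\frac14(v_a^2+v_b^2)$, inequality (6) becomes
$$\phi\big(\langle\Sigma+G\rangle\big)\le\operatorname{Re}\big\langle\phi(\Sigma)+(\mathbb 1+\ln\alpha_A+\ln\alpha_B)G\big\rangle. \tag{7}$$
Sum (7) with the weights of any product measurement. The right side becomes a trace. It equals $\operatorname{Tr}\phi(\Sigma)$, since both partial traces of $G$ vanish. After normalization we obtain $S_M(\varrho)\ge S(\sigma)=S_A+S_B$, and Fact 1 gives $\Delta=I_M$.

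### E. Finding the entanglement

Let $\Pi$ project onto the support of $\varrho$. The nonzero eigenvalues of $\Sigma^{1/2}\Pi_0\Sigma^{1/2}$ are those of $\Pi_0\Sigma\Pi_0$, and so are at least 1. Thus $\Pi\le(\Sigma+G)/k$. By (5), its expectation in a product state is at most $5/k$. Equation (1) gives $E_R\ge\ln(k/10)$.

For large $d$, take $k=\lfloor d^{1/3}/252\rfloor$. Then $km\le d$, and embedding the state in $d\otimes d$ proves Theorem 1(a). ∎

## V. Upper bounds on completely quantum correlations

We restrict to the supports of the marginals and work in their eigenbases. Alice's eigenvalues are $p_i$ and Bob's are $q_i$. The plan is to group nearby eigenvalues. Rotating a basis within a group has a small cost, so equality forces the correlations within each group to be weak.

### A. Helpful facts

Let $L(x,y)=(x-y)/(\ln x-\ln y)$, with $L(x,x)=x$, be the logarithmic mean. It is homogeneous, increasing in both arguments, and at least $\sqrt{xy}$.

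**Fact 4.** Partition the product eigenbasis into groups $g$. Suppose each group has the same weight $w_g$ in $\varrho$ and in $\sigma$. Then
$$I_M\le\sum_g w_g\ln\frac{1+\chi_g}{w_g},\qquad \chi_g=\frac1{w_g}\sum_{x,y\in g}\frac{|C_{xy}|^2}{L(\sigma_{xx},\sigma_{yy})}.$$

*Proof.* Dephasing between the groups raises entropy by at most $H(w)$. Hence $I_M\le H(w)+\sum_g w_gD(\varrho_g\|\sigma_g)$, where $\varrho_g,\sigma_g$ are the normalized blocks.

The logarithm is operator concave, so $\ln\varrho_g$ lies below its tangent at $z\sigma_g$ for any $z>0$. The derivative there divides the $(x,y)$ entry by the logarithmic mean of the corresponding eigenvalues. Taking the trace against $\varrho_g$ gives
$$D(\varrho_g\|\sigma_g)\le\ln z+(1+\chi_g)/z-1 .$$
This extends to singular $\varrho_g$ by continuity. Choose $z=1+\chi_g$. ∎

**Fact 5.** If $(w_n)_{n\ge1}$ is a probability distribution with mean at most $T$, and $y_n\ge0$, then
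$$\sum_n w_n\ln\frac{1+y_n}{w_n}\le1+\ln\Big(T+\sum_ny_n\Big).$$

*Proof.* Inserting a factor $e^{-n/T}$ inside each logarithm lowers the left side by at most 1. Now apply Jensen's inequality and $\sum_{n\ge1}e^{-n/T}\le T$. ∎

### B. The one-way bound

Assume (3), and write $C=\sum_{ij}C_{ij}\otimes|i\rangle\langle j|$. Bob's eigenbasis has zero cost, so $C_{ii}=0$. Also $\operatorname{Tr}C_{ij}=0$ for all $i,j$. For an operator $Z$ on Alice's side, put
$$Q(Z)=\sum_{kl}\frac{|Z_{kl}|^2}{L(p_k,p_l)} .$$

Replace Bob's vectors $|i\rangle,|j\rangle$ by $\cos\theta|i\rangle+e^{\mathrm i\varphi}\sin\theta|j\rangle$ and its orthogonal partner. Up to $o(\theta^2)$,
$$\text{gain}=\frac{\theta^2}2\Big(\frac1{q_i}+\frac1{q_j}\Big)Q\big(e^{\mathrm i\varphi}C_{ij}+e^{-\mathrm i\varphi}C_{ji}\big),\qquad \text{cost}=\theta^2(q_i-q_j)\ln\frac{q_i}{q_j}.$$
Letting $\theta\to0$ in (3) and averaging over $\varphi$ yields
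$$\Big(\frac1{q_i}+\frac1{q_j}\Big)Q(C_{ij})\le(q_i-q_j)\ln\frac{q_i}{q_j}. \tag{8}$$

Group the basis vectors by Bob's index only, using the sets
$$B_n=\{i:\ n\le q_i^{-1/3}<n+1\}.$$
Within $B_n$ we have $|\ln(q_i/q_j)|\le3/n$, so the right side of (8) is at most $9(q_i+q_j)/n^2$. Moreover, $L(p_kq_i,p_lq_j)\ge\min(q_i,q_j)L(p_k,p_l)$. Therefore
$$\chi_n\le\frac{18|B_n|}{n^2}\le72\sum_{i\in B_n}q_i^{2/3}.$$
We also have $\sum_n nw_n\le\sum_iq_i^{2/3}\le d^{1/3}$. Facts 4 and 5 give $I_M\le1+\ln(73d^{1/3})$, which proves Theorem 1(b). ∎

### C. The zero-way bound

Assume (2). The eigenbases have zero cost, so the diagonal of $C$ vanishes. Group Alice's indices into
$$A_n=\{i:\ n\le p_i^{-1/2}<n+1\}.$$
Let $P_n$ be the weight of $A_n$, and put $\xi_n=|A_n|+dP_n$. Define $P'_{n'}$ and $\xi'_{n'}$ for Bob in the same way. Empty groups are omitted.

We test (2) on random bases. Alice identifies each $A_n$ with a cyclic group. With probability $|A_n|/\xi_n$ she applies to it the involution $\tau(i)=t-i$, with $t$ uniform, and otherwise she takes $\tau(i)=i$. For $i,j\in A_n$, the event $\tau(i)=j$ has probability at least $1/\xi_n$, with equality if $i\ne j$.

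She replaces each exchanged pair by $(|i\rangle\pm e^{\mathrm i\varphi}|j\rangle)/\sqrt2$, with independent uniform phases. Bob acts independently, with an involution $\tau'$.

*Cost.* By $\ln z\le z-1$, one pair costs at most
$$\frac{(p_i-p_j)^2}{p_i+p_j}\le2(\sqrt{p_i}-\sqrt{p_j})^2\le2p_ip_j .$$
Alice's mean cost is thus at most $\sum_nP_n^2/\xi_n\le1/d$. The same holds for Bob.

*Gain.* Let $r,s$ be the outcome distributions for $\varrho,\sigma$. Each measurement vector has at most four nonzero coordinates, and the two states have equal diagonals. Cauchy–Schwarz therefore gives $r\le4s$. From $r\ln(r/s)-r+s\ge(r-s)^2/(2\max(r,s))$ we get
$$I(X{:}Y)\ge\frac18\sum\frac{(r-s)^2}s .$$

Consider an orbit $O$ of $\tau$ and an orbit $O'$ of $\tau'$. They give $\nu=|O||O'|$ outcomes, each with $s=p(O)q(O')/\nu$. For each of these outcomes, $r-s$ is a trigonometric polynomial in the phases. Up to sign, the numbers $C_{ik,\tau(i)\tau'(k)}/\nu$ with $(i,k)\in O\times O'$ are its coefficients at distinct frequencies.

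Eigenvalues in one group differ by a factor of at most 4, so $p(O)\le\frac52\sqrt{p_ip_{\tau(i)}}$, and likewise for Bob. Parseval's identity gives
$$\mathbb E_\varphi\, I(X{:}Y)\ge\frac1{50}\sum_{i,k}\frac{|C_{ik,\tau(i)\tau'(k)}|^2}{\sqrt{p_i\,p_{\tau(i)}\,q_k\,q_{\tau'(k)}}}.$$

*Comparison.* Average over the involutions, and use (2) and $L(x,y)\ge\sqrt{xy}$. With $\chi_{nn'}$ as in Fact 4 and $z_{nn'}=d\chi_{nn'}/(\xi_n\xi'_{n'})$, we obtain
$$\sum_{n,n'} P_nP'_{n'}z_{nn'}\le100 .$$
Furthermore,
$$1+\chi_{nn'}\le(1+z_{nn'})\big(1+\xi_n/\sqrt d\big)\big(1+\xi'_{n'}/\sqrt d\big).$$
Insert this in Fact 4. The first factor contributes at most $\ln101$, by Jensen's inequality. Since $\sum_n nP_n\le\sum_i\sqrt{p_i}\le\sqrt d$ and $\sum_n\xi_n\le2d$, Fact 5 bounds each party's remaining contribution by $1+\ln(3\sqrt d)$. Hence $I_M\le\ln d+2+\ln909$, which proves Theorem 2(b). ∎

## VI. Reaching the zero-way bound

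In this section we prove Theorem 2(a). We use the following theorem of Meckes and Meckes [9, Appendix].

**Fact 6.** Let $f$ be a real function of finitely many independent Haar unitaries of size $n$. If $f$ is $\kappa$-Lipschitz for the $\ell_2$-sum of the Hilbert–Schmidt metrics, then
$$\Pr(f\ge\mathbb Ef+s)\le e^{-ns^2/(12\kappa^2)} .$$

Applied to $\pm f$, this shows that the standard deviation of $f$, and the distance between its mean and median, are $O(\kappa/\sqrt n)$.

### A. Defining the states

Let $d$ be large, and put
$$\ell=\ln d,\qquad \epsilon=1/\ell,\qquad m=\lceil\sqrt d\,\ell^4\rceil,\qquad k=\lceil d/m\rceil .$$
Divide $\{0,\dots,d-1\}$ into $k$ intervals according to $\lfloor i/m\rfloor$. This divides the product basis into $k^2$ *cells* of size at most $m^2$.

Let $W$ be the $d^2\times m^2$ matrix whose rows in each cell are the first rows of an independent Haar unitary of size $m^2$. Put $K=WW^\dagger-\mathbb 1$. Entries of $K$ within a cell vanish. Haar invariance gives $\mathbb EK=0$ and
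$$\mathbb E|\operatorname{Tr}KZ|^2=\|Z_{\rm off}\|_2^2/m^2, \tag{9}$$
where $Z_{\rm off}$ consists of the entries of $Z$ between different cells.

Let $\Omega$ be the event that $|\langle ab|K|ab\rangle|\le\epsilon$ for all unit $a,b$. For fixed $a,b$, the norm of $W^\dagger|ab\rangle$ is 1-Lipschitz and has second moment 1. Since $\|W\|\le d$, it suffices to control this norm on a net of product vectors with mesh $d^{-2}$ and size $e^{O(d\ell)}$. As $m^2\epsilon^2\ge d\ell^6$, Fact 6 shows that $\Pr(\Omega)\to1$.

Put $\lambda_i=i+m\lfloor i/m\rfloor\in[0,2d)$, let $\bar\lambda$ be their average, and let $\Theta=\operatorname{diag}(\lambda_i)$. Then $|\lambda_i-\lambda_j|\ge|i-j|$, and $|\lambda_i-\lambda_j|\ge m$ between different intervals. Define
$$\omega=\frac1d\Big(\mathbb 1+\epsilon\,\frac{\Theta-\bar\lambda}{2d}\Big),\qquad K'=K-\frac{\operatorname{Tr}_BK}{d}\otimes\mathbb 1-\mathbb 1\otimes\frac{\operatorname{Tr}_AK}{d},$$
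$$\varrho=\omega\otimes\omega+\frac{1-4\epsilon}{d^2}K'. \tag{10}$$
On $\Omega$ we have $\|K'-K\|\le2\epsilon$. Also $d^2\,\omega\otimes\omega\ge(1-2\epsilon)\mathbb 1$. It follows that $\varrho\ge(1-4\epsilon)WW^\dagger/d^2$. So $\varrho$ is a state, and both its marginals equal $\omega$.

Let $\Pi$ project onto the range of $W$. Then $\operatorname{Tr}\Pi\varrho\ge1-4\epsilon$. At least $(k-1)^2$ cells have full size, so $W^\dagger W\ge(k-1)^2\mathbb 1$ and $\Pi\le WW^\dagger/(k-1)^2$. Equation (1) with $\mu=2/(k-1)^2$ gives
$$E_R\ge\ln d-8\ln\ln d-O(1).$$
It remains to prove (2).

### B. A uniform estimate

Put $\mu_{ij}=\max(1,|\lambda_i-\lambda_j|)$ and define
$$\|Z\|_*^2=\sum_{ij}\mu_{ij}^2|Z_{ij}|^2,\qquad \mathcal E_R=\{U:\ \|U\|\le2,\ \|U-\mathbb 1\|_*\le R\}.$$
For a quadruple $\mathbf U=(U_1,V_1,U_2,V_2)$ of $d\times d$ matrices, let $c(\mathbf U)$ be the diagonal of $(U_1\otimes V_1)^\dagger K(U_2\otimes V_2)$.

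**Fact 7.** There is $W\in\Omega$ such that $\|c(\mathbf U)\|_2=O(\ell^{5/2}R/m)$ for all $0\le R\le d^2$ and all $\mathbf U\in\mathcal E_R^4$.

*Proof.* We use a chaining argument. First fix $R\in[1,2d^2]$ to be a power of two.

*Rounding.* For $U\in\mathcal E_R$ and an integer $t\ge0$, round the real and imaginary parts of $(U-\mathbb 1)_{ij}$ toward zero, to multiples of $2^{-t}/(4\ell\mu_{ij})$. Add $\mathbb 1$ and call the result $U^{(t)}$. Since $\sum_j\mu_{ij}^{-1}\le3+2\ell$, the Schur test gives $\|U-U^{(t)}\|\le2^{-t}$. Also $\|U^{(t)}\|\le3$ and $\|U^{(t)}-\mathbb 1\|_*\le R$.

The rounded matrix is specified by $2d^2$ integers whose squares sum to at most $N=16\ell^2R^24^t$. There are at most $(4d^2+1)^N$ such lists. Consider the functions of $W$
$$F_0=\|c(\mathbf U^{(0)})\|_2,\qquad F_t=\|c(\mathbf U^{(t)})-c(\mathbf U^{(t-1)})\|_2\quad(t\ge1).$$
As $\mathbf U$ varies, there are $\exp O(\ell^3R^24^t)$ different functions at level $t$.

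*Typical size.* The entry of $c(\mathbf U^{(t)})$ at position $x$ has the form $\langle u_x|K|v_x\rangle$, for product vectors of bounded norm. If $P_x$ projects onto the cell of $x$, then
$$\big\|(|v_x\rangle\langle u_x|)_{\rm off}\big\|_2=O\big(|(\mathbb 1-P_x)u_x|+|(\mathbb 1-P_x)v_x|\big).$$
In each rounded matrix, the entries between different intervals have total squared modulus at most $R^2/m^2$. Summing (9) over $x$ gives
$$\mathbb E\|c(\mathbf U^{(t)})\|_2^2=O(dR^2/m^4)=O(R^2/m^2).$$
The same bound follows for $\mathbb EF_t^2$.

*Lipschitz constant.* Let $A,B$ be tensor products of $d\times d$ matrices, and let $W,W'\in\Omega$. The columns of $A$ and $B$ are product vectors, so $W^\dagger$ and $W'^\dagger$ stretch them by at most $\sqrt2$. Write
$$WW^\dagger-W'W'^\dagger=(W-W')W^\dagger+W'(W-W')^\dagger .$$
Cauchy–Schwarz, applied to each diagonal entry, gives
$$\big\|\operatorname{diag}A^\dagger(WW^\dagger-W'W'^\dagger)B\big\|_2\le2\sqrt2\,\|A\|\,\|B\|\,\|W-W'\|_2 .$$
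Changing the four arguments of $c$ one at a time shows that $F_t$ is $O(2^{-t})$-Lipschitz on $\Omega$.

*Union bound.* Extend $F_t$ from $\Omega$ to all tuples of unitaries with the same Lipschitz constant. By the second moment bound and $\Pr(\Omega)\to1$, the extension has median $O(R/m)$.

Apply Fact 6 with $n=m^2$ and $s=c_0\ell^{3/2}R/m$. For a large constant $c_0$, the tail bound outweighs the number of functions, leaving failure probability at most $e^{-\ell^3}$ for each pair $(R,t)$. There are $O(\ell^2)$ pairs with $t\le t_*=\lceil3\log_2d\rceil$. So some $W\in\Omega$ satisfies $F_t=O(\ell^{3/2}R/m)$ for all these functions at once.

Summing over the levels gives $O(\ell^{5/2}R/m)$. Since $\|K\|_2=O(d^2)$, the remainder satisfies
$$\|c(\mathbf U)-c(\mathbf U^{(t_*)})\|_2=O(2^{-t_*}\|K\|_2)=O(1/d).$$
Rounding $R$ up to a power of two proves the claim for all $1\le R\le d^2$.

*Small $R$.* If $R<1$, every $U\in\mathcal E_R$ equals $(1-R)\mathbb 1+RU'$ for some $U'\in\mathcal E_1$. Expand $c$ in its four arguments. The term $c(\mathbb 1,\mathbb 1,\mathbb 1,\mathbb 1)$ vanishes, and the other terms have total weight at most $4R$. The case $R=1$ completes the proof. ∎

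### C. Proving $\Delta^\emptyset=I_M$

Take $W$ from Fact 7. Let the columns $u_a$ of a unitary $U$ be Alice's basis. Order them so that $x_a=\langle u_a|\Theta|u_a\rangle$ is nondecreasing, and choose their phases so that $U_{aa}\ge0$. With $\Theta'=\operatorname{diag}(x_a)$, the total variance of $\Theta$ in this basis is
$$T_U=\|\Theta U-U\Theta'\|_2^2\le4d^3 .$$

The Hoffman–Wielandt inequality bounds the distance between the ordered spectra of Hermitian matrices by their Hilbert–Schmidt distance. Applied to $\Theta$ and $U\Theta'U^\dagger$, it gives $\|\Theta-\Theta'\|_2^2\le T_U$. Hence $\|\Theta U-U\Theta\|_2^2\le4T_U$. Together with $(1-U_{aa})^2\le\sum_{j\ne a}|U_{ja}|^2$, this yields
$$\|U-\mathbb 1\|_*^2\le8T_U .$$
Treat Bob's basis $V$ in the same way, and put $T=T_U+T_V$.

Since $\omega\le2/d$ and $\phi''\ge d/2$ on $(0,2/d]$,
$$\text{cost}\ge\frac d4\Big(\frac{\epsilon}{2d^2}\Big)^2T=\frac{T}{16d^3\ell^2}.$$

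For the gain, use $I(X{:}Y)\le\sum(r-s)^2/s$ and $s\ge1/(2d^2)$. Passing from $K$ to $K'$ subtracts the row and column means from the $d\times d$ array $c(U,V,U,V)$, whose total sum is zero. This is an orthogonal projection, so it does not increase the norm. Fact 7 with $R^2=8T$ now gives
$$\text{gain}\le\frac2{d^2}\|c(U,V,U,V)\|_2^2=O\Big(\frac{T}{d^3\ell^3}\Big).$$
Thus (2) holds for all local bases once $d$ is large. This proves Theorem 2(a). ∎

## VII. An entangled two-qubit state for which $\Delta^\emptyset=I_M$

The existence of such a state was left open in [3]. In the basis $00,01,10,11$, take
$$\varrho=\frac1{100}\begin{pmatrix}81&-2&-2&0\\-2&9&6&2\\-2&6&9&2\\0&2&2&1\end{pmatrix}. \tag{11}$$

**Theorem 3.** The matrix (11) is an entangled state with $\Delta^\emptyset=I_M$.

*Proof.* The singlet is an eigenvector of $100\varrho$ with eigenvalue 3. On the symmetric subspace, in the basis $|00\rangle,(|01\rangle+|10\rangle)/\sqrt2,|11\rangle$, the leading minors are $81$, $1207$ and $559$. Thus $\varrho>0$.

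Partial transposition moves the entries 6 to the corners. The resulting quadratic form takes the value $-105/100$ on $(1,3,3,-18)$, so $\varrho$ is entangled.

Both marginals are $\operatorname{diag}(0.9,0.1)$. Measure along unit Bloch vectors $n,n'$, and put $u=\sqrt{1-n_z^2}$ and $v=\sqrt{1-n_z'^2}$. The four outcome probabilities differ from those of $\sigma$ by $\pm c$, where
$$c=0.03(n_xn'_x+n_yn'_y)-0.02(n_xn'_z+n_zn'_x).$$
Hence $|c|\le0.03uv+0.02(u+v)\le0.035(u+v)$. For each party the two outcome probabilities have product at least $0.09$. Therefore
$$\text{gain}\le\sum\frac{(r-s)^2}{s}\le\frac{c^2}{0.09^2}\le\frac{49}{162}(u^2+v^2).$$

The binary entropy has the expansion
$$h\Big(\frac{1+z}2\Big)=\ln2-\sum_{j\ge1}\frac{z^{2j}}{2j(2j-1)} .$$
Compare $z=0.8n_z$ with $z=0.8$, and do the same for Bob. Every term of the difference is nonnegative, and the first terms alone give $\text{cost}\ge\frac8{25}(u^2+v^2)$. Since $\frac{49}{162}<\frac8{25}$, condition (2) holds. ∎

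The zero-way restriction is necessary here. If Bob holds a qubit and $\Delta^\leftarrow=I_M$, then $\varrho$ is separable. This is clear when $\varrho_B$ is pure. Otherwise $C_{00}=C_{11}=0$ as in Section V B, so
$$\sigma^{-1/2}\varrho\,\sigma^{-1/2}=\mathbb 1+Z\otimes|0\rangle\langle1|+Z^\dagger\otimes|1\rangle\langle0|,\qquad\|Z\|\le1 .$$
For unitary $Z$, diagonalizing $Z$ shows that this operator is separable. Every contraction is a convex combination of unitaries, and the claim follows.

## VIII. Two copies

Devetak's formula for one-way purity distillation [10] implies that communication helps for every correlated state in the limit of many copies. For the deficits considered here, two copies and a zero-way protocol suffice.

**Theorem 4.** If $\varrho\ne\varrho_A\otimes\varrho_B$, then $\Delta^\emptyset(\varrho^{\otimes2})<I_M(\varrho^{\otimes2})$.

*Proof.* Suppose equality holds. Every choice of eigenbases of the two-copy marginals has zero cost. By (2), $\varrho^{\otimes2}-\sigma^{\otimes2}$ has zero expectation in every product of marginal eigenvectors. By polarization, its compression to any product of eigenspaces vanishes.

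Alice's vectors $|ij\rangle,|ji\rangle$ lie in one eigenspace, and so do Bob's vectors $|kl\rangle,|lk\rangle$. The corresponding matrix element gives
$$|\varrho_{ik,jl}|^2=|\sigma_{ik,jl}|^2$$
for all indices. Since $\sigma$ is diagonal, $\varrho=\sigma$. ∎

## IX. Summary

Correlations can be completely quantum even when classical communication is unrestricted and entanglement is large. The greatest mutual information of such a state on $d\otimes d$ is $\frac13\ln d+O(1)$. A single message already imposes this limit, and further rounds lower it by at most a constant. When both parties must measure first, the limit rises to $\ln d+O(\ln\ln d)$, and entangled examples exist already for two qubits. In every case the exact equality is confined to a single copy.

The high-dimensional examples are probabilistic, and the constants have not been optimized. It remains open whether the $\ln\ln d$ term in Theorem 2(a) can be removed, and what the smallest dimension is in which an entangled state has $\Delta=I_M$.
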